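# Bell Nonlocality of Dispersion Cancellation at Arbitrary Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dispersion applied to one photon of a frequency-entangled pair can undo dispersion applied to the other. This effect certifies entanglement, but in its standard form it has a local hidden-variable model. We show theoretically that no such model survives once the media also have third-order dispersion. We derive a Bell inequality for arrival times whose local bound falls as $\Lambda^{-1/3+\delta}$ with the dispersion strength $\Lambda$, for any $\delta>0$. For every monochromatically pumped source, and with any timing jitter, the quantum value tends to a positive constant. The violation is therefore unbounded and tolerates any fixed nonzero detection efficiency. For sinc and Gaussian biphotons, no nonzero fraction of the pairs can be described locally. We also give a two-setting inequality that is violated by every two-photon state with $\Delta(t_1-t_2)\,\Delta(\omega_1+\omega_2)\le 1/32$.

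## I. Introduction

Suppose that two photons born together travel to distant detectors, each through a dispersive medium. If their frequencies are entangled, the spread of their relative arrival time can depend on the combined dispersion alone, so that one medium compensates the other. Franson predicted this nonlocal dispersion cancellation [1]. Baek, Cho and Kim observed it and showed that three classical models fail to reproduce it [2].

Other classical fields do imitate the effect, up to a constant background [3]. The strongest criterion known to us is the inequality of Wasak *et al.* [4], which holds for all separable states and has been violated experimentally [5]. It assumes quantum theory and calibrated media, however. A Gaussian biphoton violates it even though its arrival times have an exact local model (Sec. V C).

Bell tests on such photons use other measurements [6]. Kiukas and Werner obtained maximal CHSH violations from free propagation and position detection, which are equivalent to second-order dispersion and timing, but with states constructed for the purpose [7]. Gaussian states are also known to violate Bell inequalities under parity measurements or nonlinear interactions [8].

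In this paper we show that Franson's arrangement, with an ordinary source and third-order dispersion added, excludes every local theory by an unbounded margin. Unbounded violations and vanishing efficiency thresholds are known for specially designed high-dimensional measurements [9]. Here each observer adjusts two coefficients of a passive medium and reads a clock, and the spectral amplitude of the source is arbitrary.

## II. Theory

Write the detunings of the photons as $\omega_1=\nu+\epsilon/2$ and $\omega_2=-\nu+\epsilon/2$. Until Sec. V the pump is monochromatic, so $\epsilon=0$. Times are measured in any fixed unit.

The source is a normalized amplitude $\mathcal S(\nu)$, or a mixture of such amplitudes, with density operator $\varrho$. No smoothness is assumed. Setting-independent detector jitter acts as a random phase $e^{i\nu t}$, so we include it in $\varrho$. Define

$$r(x,m)=\varrho(m+x/2,\;m-x/2).$$

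Then $r(0,m)$ is the spectrum, and $\int|r(x,m)|\,dm\le1$ by the Cauchy–Schwarz inequality. Since translations are continuous in $L^2$, the map $x\mapsto r(x,\cdot)$ is continuous in $L^1$.

For $a=(a_2,a_3)$ let $\theta_a(\omega)=a_2\omega^2/2+a_3\omega^3/3$. The first medium applies the phase $\theta_a(\omega_1)$, and the second applies $-\theta_b(-\omega_2)$. For a pure source, $\tau=t_1-t_2$ has density

$$P_s(\tau)=\frac1{2\pi}\left|\int d\nu\,\mathcal S(\nu)\,e^{i\theta_s(\nu)-i\nu\tau}\right|^2,\qquad s=a-b. \tag{1}$$

The dependence on $a-b$ alone is nonlocal dispersion cancellation. For any source, Fourier transformation gives

$$\langle e^{ix\tau}\rangle_s=\int dm\;r(x,m)\,e^{is\cdot\xi(x,m)},\qquad \xi(x,m)=\Big(xm,\;xm^2+\frac{x^3}{12}\Big). \tag{2}$$

When $s_3>0$, the group-delay equation $s_2\nu+s_3\nu^2=\tau$ can have two solutions $\nu=M\pm X/2$. They interfere with relative phase $\Phi$ and produce Airy fringes, where

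$$M=-\frac{s_2}{2s_3},\qquad X=\frac{\sqrt{s_2^2+4s_3\tau}}{s_3},\qquad \Phi=\frac{s_3X^3}{6}. \tag{3}$$

We will show that local models cannot produce these fringes.

The reason is geometric. For $x>0$, the points $(x,\xi(x,m))$ form the graph of $y^2/x+x^3/12$, where $y=xm$. Its Hessian is

$$\begin{pmatrix}2y^2/x^3+x/2&-2y/x^2\\-2y/x^2&2/x\end{pmatrix},$$

which has determinant $1$ and positive trace. The surface therefore has positive curvature.

We use the following estimate of Du and Zhang [10,11]. Let $\Sigma$ be a compact piece of a smooth surface in $\mathbb R^3$ with positive definite second fundamental form. Let $\mu$ be a positive measure that gives every ball a mass at most its squared radius. Then, for every $\delta>0$ and every ball $B_R$ of radius $R\ge1$,

$$\int_{B_R}\left|\int_\Sigma g(\zeta)\,e^{iz\cdot\zeta}\,d\Sigma(\zeta)\right|^2d\mu(z)\le C_{\Sigma,\delta}\,R^{2/3+\delta}\int_\Sigma|g|^2\,d\Sigma. \tag{4}$$

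Our reduction to this estimate is modeled on Mattila's approach to distance sets [12].

## III. Proposed experiment

In each trial the observers draw their settings independently and uniformly from

$$a\in[0,\kappa\Lambda]\times[2\Lambda,3\Lambda],\qquad b\in[0,\kappa\Lambda]\times[0,\Lambda].$$

Here $\kappa>0$ is fixed and $\Lambda\ge1$. Thus $\Lambda\le s_3\le3\Lambda$ and $|M|\le\kappa/2$. The probability density $p(m)$ of $M$ is bounded, independent of $\Lambda$, and positive for $|m|<\kappa/2$.

Fix a smooth window $0\le u\le1$ with compact support in $(0,\infty)$. From the settings and detection times, the observers compute the score $u(X)\sin\Phi$. The score is zero if $s_2^2+4s_3\tau\le0$ or if either detector fails to fire. No trial is discarded. With the same convention, define

$$Z_n=\big\langle u(X)\,e^{in\Phi}\big\rangle\quad(n\ge1),\qquad \mathcal B=\operatorname{Im}Z_1,$$

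where the average includes the settings. The Bell parameter $\mathcal B$ is the mean score.

A local model is a mixture of deterministic strategies, with weights independent of the settings. A strategy consists of measurable detection times $A(a)$, $B(b)$ and detection indicators $\chi_1(a),\chi_2(b)\in\{0,1\}$. It need not obey any wave equation. All classical field models, including those of Refs. [2,3], are of this form.

Below, the constants in local bounds may depend on $u,\kappa,n,\delta$, but never on $\Lambda$ or on the model.

## IV. Results and analysis

*Integral form of the score.* Choose a smooth, compactly supported $v\ge0$ equal to $1$ on $[-\kappa/2,\kappa/2]$. Put $w(x,m)=x\,u(x)v(m)$ and

$$I_n(s,\tau)=\iint dx\,dm\;w(x,m)\,e^{in[x\tau-s\cdot\xi(x,m)]}.$$

Let $s$ be the difference of any two allowed settings, possibly of the same observer. On the support of $w$, the $x$ derivatives of $s\cdot\xi$ are $O(\Lambda)$. Two integrations by parts in $x$ therefore give, for a suitable $C_0$,

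$$|I_n(s,\tau)|\le C\Lambda^{-2}\qquad\text{when }|\tau|\ge C_0\Lambda. \tag{5}$$

For $s=a-b$, the bracketed phase has at most one stationary point with $x>0$, namely $(X,M)$. Its value there is $\Phi$, and its Hessian is $\operatorname{diag}(-s_3X/2,-2s_3X)$. The stationary-phase theorem [13] gives $I_n=2\pi u(X)e^{in\Phi}/(ins_3)+O(\Lambda^{-2})$, that is,

$$u(X)\,e^{in\Phi}=\frac{ins_3}{2\pi}\,I_n(s,\tau)+O(\Lambda^{-1}). \tag{6}$$

The error is uniform in the settings and in $\tau$. Indeed, for $|\tau|\le C_0\Lambda$ the parameters $(s,\tau)/\Lambda$ range over a compact set, and every stationary point in the support of $w$ is nondegenerate. For larger $|\tau|$, we have $u(X)=0$ and Eq. (5) applies.

*The local bound.* It suffices to consider a deterministic strategy. For $j=0,1$ define

$$F_j(x,m)=\mathbb E_a\Big[\chi_1(a)\,(a_3/\Lambda)^j\,e^{in[xA(a)-a\cdot\xi(x,m)]}\Big],$$

and define $G_j$ likewise from $b$, $B$ and $\chi_2$. Because $s_3=a_3-b_3$, Eq. (6) factorizes:

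$$Z_n=\frac{in\Lambda}{2\pi}\iint w\,\big(F_1G_0^*-F_0G_1^*\big)\,dx\,dm+O(\Lambda^{-1}). \tag{7}$$

We estimate these functions in the norm $\|F\|^2=\iint w|F|^2\,dx\,dm$.

Write $F=F_j$ as $\sum_{k\in\mathbb Z}F^{(k)}$, where $F^{(k)}$ retains the settings with $k\Lambda\le A(a)<(k+1)\Lambda$. Let $\pi_k$ be the probability of these settings. The corresponding points

$$z(a)=n\,(A(a),-a_2,-a_3)$$

lie in a ball of radius $C\Lambda$.

Let $\mu$ be the image of $d^2a/\pi$ under $z$. The preimage of any ball lies in a disk of no larger radius. Hence $\mu$ meets the hypothesis of Eq. (4), however irregular $A$ may be. This is the step that uses the assignment of one definite time to each setting.

For any $g$, put $Eg(z)=\iint w\,g\,e^{iz\cdot(x,\xi)}dx\,dm$. On the support of $w$, the surface measure is comparable to $dx\,dm$. The Cauchy–Schwarz inequality and Eq. (4) give

$$\Big|\iint w\,F^{(k)}g\Big|^2\le\frac{9\pi_k}{\kappa\Lambda^2}\int_{k\Lambda\le A(a)<(k+1)\Lambda}|Eg(z(a))|^2\,d^2a\le C\pi_k\,\Lambda^{-4/3+\delta}\|g\|^2.$$

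Thus $\|F^{(k)}\|^2\le C\pi_k\Lambda^{-4/3+\delta}$.

Now expand $\|F\|^2$ in the inner products of $F^{(k)}$ and $F^{(l)}$. The terms with $|k-l|\le C_0+1$ sum to at most $C\sum_k\|F^{(k)}\|^2$. Every other term is an integral of $I_n(a-a',A(a)-A(a'))$ with bounded weights, and is at most $C\pi_k\pi_l\Lambda^{-2}$ by Eq. (5). Since $\sum_k\pi_k=1$,

$$\|F_j\|^2\le C\Lambda^{-4/3+\delta}.$$

The same holds for $G_j$. Applying Cauchy–Schwarz in Eq. (7), we obtain the Bell inequalities

$$\boxed{\;|Z_n|\le C\Lambda^{-1/3+\delta}\quad\text{for every local model.}\;} \tag{8}$$

*The quantum value.* Let $\bar s=s/\Lambda$. Its components are independent and have triangular densities. In particular, $\mathbb E\,e^{iy\bar s_2}=\operatorname{sinc}^2(\kappa y/2)$. The function $\Gamma(y)=\mathbb E[\bar s_3e^{iy\bar s_3}]$ is continuous, is bounded by $2$, and vanishes at infinity.

Average Eq. (6) using Eq. (2), with integration variable $m'$. The resulting phase is $s$ dotted with

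$$\xi(nx,m')-n\xi(x,m)=\Big(nx(m'-m),\;nx(m'^2-m^2)+\frac{(n^3-n)x^3}{12}\Big).$$

Substituting $m=m'-y/(nx\Lambda)$ gives

$$
\begin{aligned}
Z_n={}&\frac{i}{2\pi}\iiint dx\,dm'\,dy\;u(x)\,v(m)\,r(nx,m')\,\operatorname{sinc}^2\frac{\kappa y}{2}\\
&\times\Gamma\Big(y(m+m')+\frac{\Lambda(n^3-n)x^3}{12}\Big)+O(\Lambda^{-1}).
\end{aligned}
$$

The integrand is dominated by $Cu(x)|r(nx,m')|\operatorname{sinc}^2(\kappa y/2)$, which is integrable. We may therefore let $\Lambda\to\infty$ inside the integral.

For $n\ge2$ the argument of $\Gamma$ diverges, so $Z_n\to0$. For $n=1$, let $f$ be the density of $\bar s_2$. Fourier inversion gives

$$\int dy\,\operatorname{sinc}^2(\kappa y/2)\,\Gamma(2m'y)=2\pi\,\mathbb E\big[\bar s_3f(2m'\bar s_3)\big]=\pi p(m').$$

Since $vp=p$, we arrive at

$$\boxed{\;\lim_{\Lambda\to\infty}\mathcal B=Q=\frac12\operatorname{Re}\iint dx\,dm\;u(x)\,p(m)\,r(x,m).\;} \tag{9}$$

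For every source, $Q$ can be made positive. Choose $\kappa$ so that part of the spectrum lies in $|m|<\kappa/2$. Then $\operatorname{Re}\int p(m)r(x,m)\,dm$ is positive at $x=0$. By continuity it remains positive on some interval $(0,x_0)$, and any nonzero window supported there gives $Q>0$.

Equations (8) and (9) are our main result. **For every monochromatically pumped two-photon source, pure or mixed, and every jitter distribution, the quantum value exceeds the local bound by a factor that grows at least as $\Lambda^{1/3-\delta}$.**

The signal need not be small. For a pure even amplitude without jitter,

$$\int_0^\infty\operatorname{Re}\,r(x,m)\,dx=\int dy\;\mathcal S(y+m)\,\mathcal S^*(y-m)\longrightarrow1\qquad(m\to0).$$

Taking $\kappa$ small and then widening $u$ brings $Q$ arbitrarily close to $1/2$. This covers both the sinc amplitude of Ref. [2] and its Gaussian approximation.

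## V. Discussion

### A. Loss, background and a finite pump linewidth

Suppose that a fraction $\eta$ of the trials follows the statistics above, while the others score zero or are described by a local model. For frequency-independent loss, $\eta$ is the product of the two overall detection efficiencies. Let $\beta$ be the bound in Eq. (8) for $n=1$. The observed mean is at least $\eta\mathcal B-\beta$, so the inequality is violated when $\eta\mathcal B>2\beta$. Any fixed $\eta>0$ therefore suffices at large $\Lambda$, with no fair-sampling assumption.

Now let $\epsilon$ have mean zero and standard deviation $\sigma_\epsilon$, as it does for a long pump pulse. Since $\epsilon$ commutes with $\tau$ and with both media, we may condition on it. Assume that the conditional state $\varrho_\epsilon$ tends to $\varrho$ in trace norm as $\epsilon\to0$, which expresses the continuity of phase matching.

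For $|\epsilon|\le1$, the extra phase

$$D(\nu)=\theta_a(\nu+\epsilon/2)-\theta_b(\nu-\epsilon/2)-\theta_s(\nu)$$

satisfies $|D|\le C\Lambda|\epsilon|(1+\nu^2)$. It changes $\varrho$ in trace norm by at most

$$2\Big(\int d\nu\;r(0,\nu)\,|e^{iD(\nu)}-1|^2\Big)^{1/2}. \tag{10}$$

By dominated convergence, this is small for all settings when $\Lambda|\epsilon|$ is small.

The score is bounded by $1$. Chebyshev's inequality therefore gives a source-dependent $c>0$ such that $\mathcal B\ge Q/2$ whenever $\Lambda$ is large and $\Lambda\sigma_\epsilon\le c$. For a narrow pump we take $\Lambda=c/\sigma_\epsilon$ and obtain a violation whenever

$$\eta>C'\sigma_\epsilon^{1/3-\delta}, \tag{11}$$

where $C'$ depends on the source and on $\delta$.

Finitely many settings also suffice. Rounding the settings to a grid of spacing $h$ adds a phase of at most $Ch(1+|\nu|^3)$. By Eq. (10), a small $h$ independent of $\Lambda$ changes $\mathcal B$ arbitrarily little. Rounding is a local operation, so Eq. (8) still holds with the score averaged over each pair of grid cells. Each observer then needs $O(\Lambda^2)$ settings.

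### B. A partly local mixture

One might hope that at least some of the pairs behave locally [14]. Suppose that, for all settings, the ideal statistics equal $qP_{\rm loc}+(1-q)P'$, where $P_{\rm loc}$ is local and $P'$ is arbitrary.

The Fejér kernel $K_N(\phi)=1+2\sum_{n=1}^{N-1}(1-n/N)\cos n\phi$ is nonnegative. Hence so is

$$Y=1-u(X)+u(X)\,K_N(\Phi+\pi/2),$$

which gives extra weight to the dark fringes. Its mean is

$$\langle Y\rangle=1+2\sum_{n=1}^{N-1}(1-n/N)\operatorname{Re}(i^nZ_n).$$

As $\Lambda\to\infty$, the local mean tends to $1$ by Eq. (8). The quantum mean tends to $1-2(1-1/N)Q$, because the higher harmonics vanish. Since $P'$ contributes a nonnegative amount, letting $N\to\infty$ gives

$$q\le1-2Q. \tag{12}$$

For every pure even amplitude, $Q$ can approach $1/2$, so $q=0$.

### C. Second-order dispersion alone

A result valid for all sources must go beyond second order. If $a_3=b_3=0$, the detection times are $t_1+a_2\omega_1$ and $t_2-b_2\omega_2$. Their joint distribution is a marginal of the two-photon Wigner function. For a Gaussian biphoton that function is nonnegative. As in Bell's treatment of the EPR state [15], drawing $(t_1,\omega_1,t_2,\omega_2)$ from it is an exact local model.

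Third order is thus the lowest order at which every source becomes Bell nonlocal.

### D. Two settings per observer

The constant in Eq. (8) is not explicit. We now give a smaller test with explicit constants, for the case in which both photons are detected.

Take any two-photon state. Let $t$ be the time difference before dispersion, including jitter. Choose the origins so that $t$ and $\epsilon$ have mean zero, and let $\sigma_t$ and $\sigma_\epsilon$ be their standard deviations.

In units of a time $T$, apply the phases $a(\omega_1-\nu_0)^3/3$ and $b(\omega_2+\nu_0)^3/3$, where $a$ and $b$ are now scalars. Call the detection times $A,A'$ for $a=\frac32,-\frac12$, and $B,B'$ for $b=-\frac32,\frac12$.

The function $\ell(y)=\min\{\max(y,0),4\}$ is subadditive. The usual quadrangle argument [16] therefore shows that every local model obeys

$$
\begin{aligned}
\mathcal C(\nu_0)={}&\langle\ell(3-A+B)\rangle-\langle\ell(1-A+B')\rangle\\
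&-\langle\ell(1-A'+B)\rangle-\langle\ell(1+A'-B')\rangle\le0,
\end{aligned}\tag{13}
$$

because the last three arguments sum to the first.

At fixed $\epsilon$, the total phase is $\Theta(\nu-\nu_0)$, where

$$\Theta'(y)=s\Big(y+\frac{(a+b)\epsilon}{2s}\Big)^2+d,\qquad s=a-b,\quad d=-\frac{ab\,\epsilon^2}{s}.$$

A temporal amplitude $\psi(t)$ is transformed into $(2\pi)^{-1}\int dt\,\psi(t)\,e^{i\nu_0(t-\tau)}J(\tau-t)$. Here $J(\tau)=\int dy\,e^{i\Theta(y)-iy\tau}$ is an Airy integral. We apply Plancherel's theorem in $\nu_0$ and average over $\epsilon$ and any mixture. This gives

$$\int d\nu_0\,P(\tau)=\frac{2\pi}{|s|^{2/3}}\left\langle\operatorname{Ai}^2\Big(-\frac{\tau-t-d}{s^{1/3}}\Big)\right\rangle. \tag{14}$$

The cube root is real, and the average is over the commuting variables $t$ and $\epsilon$.

Define $H(y)=\int_{-\infty}^y(y-z)\operatorname{Ai}^2(-z)\,dz$. The Airy equation gives

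$$H'(y)=\operatorname{Ai}'^2+y\operatorname{Ai}^2,\qquad H(y)=\tfrac23\,yH'(y)-\tfrac13\operatorname{Ai}\operatorname{Ai}',$$

with the Airy functions evaluated at $-y$. Set $h_c(y)=H(y/c)-H((y-4)/c)$ and $\gamma=3^{1/3}$. Equations (13) and (14) give

$$\int\frac{d\nu_0}{2\pi}\,\mathcal C=\Big\langle h_\gamma\big(3-t-\tfrac34\epsilon^2\big)-2h_1\big(1-t+\tfrac34\epsilon^2\big)-h_1\big(1+t-\tfrac14\epsilon^2\big)\Big\rangle. \tag{15}$$

We bound this using standard properties and values of the Airy function [17]. First, $\operatorname{Ai}^2<0.287$, so $|h_c''|\le0.287/c^2$.

Second, $\int_{y-4}^y\operatorname{Ai}^2(-z)\,dz<3/4$ for all $y$. To see this, let $y_3=5.5205\ldots$ be the third zero of $\operatorname{Ai}(-y)$. For $y\le y_3$, the integral is at most $H'(y_3)<0.749$. For $y>y_3$, the bound $\operatorname{Ai}^2(-z)\le1/(\pi\sqrt z)$ makes it at most $2(\sqrt{y_3}-\sqrt{y_3-4})/\pi<0.72$. Hence $0\le h_c'\le3/(4c)$ for $c\ge1$.

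Finally, to five decimals,

$$H(3^{2/3})=0.63974,\qquad H(-3^{-1/3})=0.00575,\qquad H(1)=0.19310.$$

Since $h_1(1)\le H(1)$, it follows that $h_\gamma(3)-3h_1(1)>0.0546$.

Removing the $\epsilon^2$ shifts in Eq. (15) costs at most $\frac9{16}(2+\gamma^{-1})\sigma_\epsilon^2$, because the last shift is favorable. Taylor expansion in $t$ then costs at most $\frac12(0.287)(3+\gamma^{-2})\sigma_t^2$. Restoring units, we obtain

$$\frac T{2\pi}\int d\nu_0\;\mathcal C(\nu_0)\ge0.0546-\frac{\sigma_t^2}{2T^2}-1.52\,\sigma_\epsilon^2T^2. \tag{16}$$

With $T^2=\sigma_t/(\sqrt3\,\sigma_\epsilon)$, the right side exceeds $0.0546-1.744\,\sigma_t\sigma_\epsilon$. If $\sigma_\epsilon=0$, any $T\ge3.1\,\sigma_t$ makes it positive. Equation (13) is therefore violated for some $\nu_0$ whenever

$$\boxed{\;\sigma_t\,\sigma_\epsilon\le\tfrac1{32}.\;} \tag{17}$$

The criterion of Ref. [4] rests on the fact that $\sigma_t\sigma_\epsilon<1$ implies entanglement. Equation (17) shows that a stricter bound on the same product guarantees a Bell violation by dispersion and timing alone.

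For example, Eq. (16) is positive for $\sigma_t=3$ ps, $\sigma_\epsilon/2\pi\le1$ GHz and $T=10$ ps. The largest third-order dispersion required is then $3T^3=3\times10^3\ \mathrm{ps}^3$.

## VI. Conclusion

We have shown that nonlocal dispersion cancellation becomes Bell nonlocal at third order, for every monochromatically pumped two-photon source. Local theories lose the Airy fringes in the coincidence distribution, whereas quantum theory retains them. The violation is unbounded, survives any fixed loss and jitter, and leaves no local fraction for the biphotons of Refs. [1,2].

These results are theoretical. We do not claim that the exponent $1/3$ or the constant $1/32$ is optimal. Designing a test at low efficiency would also require a numerical value for the constant in Eq. (8).
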